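\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{distribution}{Distribution}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cD}{\mathcal{D}}

\title{Rounds, Bandwidth and Approximation\\ for Dominating Set on a Shared Blackboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum dominating set in the broadcast congested clique. Each vertex of an $n$-vertex graph is a player who knows its own neighbors, and in each round every player writes $b$ bits on a common blackboard. Reductions from two-party communication cannot rule out even a $2$-approximation in this model, and we know of no earlier super-constant round lower bound for larger ratios.

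\medskip
We determine both the \textbf{number of rounds} and the \textbf{approximation ratio} up to constant factors. Let $\log^5 n\le b\le n$ and $L=\log n/\log b$. An $O(L)$-approximation can be computed in $O(L)$ rounds. Conversely, $\Omega(L)$ rounds are needed even for a $\mathrm{poly}(b)$-approximation, and ratio $\Omega(L)$ is unavoidable even with $\mathrm{poly}(b)$ rounds. The lower bounds apply to randomized protocols that only estimate the optimum, and they extend to smaller bandwidths. In particular, with polylogarithmic messages, every polylogarithmic approximation takes $\Omega(\log n/\log\log n)$ rounds.

\medskip
Both lower bounds follow from a \textbf{planting lemma} for matrices in which every entry is known to a row player and to a column player. The lemma says that if the columns are few, they cannot help to detect a planted row that the row's owner cannot recognize.
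\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an undirected graph on $n$ vertices, and place a player at each vertex. A player knows its own neighbors, so every edge is known to two players. In each round all players write $b$ bits on a blackboard that everyone can read. At the end, a referee must solve a problem on $G$ from the blackboard alone.

This is the \emph{broadcast congested clique}~\cite{DKO14}. It is also studied as the shared blackboard model with vertex-partitioned inputs and as adaptive distributed sketching~\cite{AGM12,AKO20}. Knowing each edge twice gives the players real power: they can find a spanning forest in one round with polylogarithmic messages~\cite{AGM12}. It also makes lower bounds difficult, unless the problem stays hard when the vertices are split between two parties. Without such a split, Assadi, Kol and Zhang~\cite{AKZ22} proved that maximal independent set and approximate matching need $\Omega(\log\log n)$ rounds at polylogarithmic bandwidth.

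Our subject is \emph{minimum dominating set}, the graph form of set cover. It has $O(\log n)$-approximation algorithms that take $O(\log^2 n)$ rounds of short broadcasts~\cite{JRS02,GMRV20}; see~\cite{JPP26} for a recent account. Lower bounds based on locality~\cite{KMW16} do not apply once there is a blackboard. Two-party reductions do apply, and they give polynomial bounds for exact solutions~\cite{BCD19} and for ratios below $5/4$~\cite{DPP24}. However, as Bachrach et al.~\cite{BCD19} point out, these reductions stop at ratio $2$. Each party can dominate its own vertices optimally, and the union of the two solutions is a $2$-approximation. To our knowledge, even a $3$-approximation in a constant number of rounds had not been ruled out. This leaves a basic question:
\begin{quote}
\emph{How well can minimum dominating set be approximated on a shared blackboard, and how many rounds does it take?}
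\end{quote}
We answer both parts up to constant factors for all bandwidths $b\ge\log^5 n$.

The closest earlier results concern set cover in streams and in two-party communication. There, the tradeoff between space and approximation is known~\cite{Nis02,HIMV16,Ass17}. Pass lower bounds were proved by Chakrabarti and Wirth~\cite{CW16} and recently by Assadi and Sundaresan~\cite{AS26}, whose instances encode pointer chasing by a chain of special sets. In those models each set is known to one player and the elements are silent. In ours the elements speak too, and together they know the whole instance.

\subsection{Our Contributions}

Our main result is a lower bound on the number of rounds.

\begin{result}\label{res:rounds}
Every randomized protocol with bandwidth $b$ that approximates minimum dominating set within a factor $\alpha$ needs $\Omega\big(\log n/\log(\alpha b\log n)\big)$ rounds.
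\end{result}

Thus a constant number of rounds forces either the ratio or the bandwidth to be polynomial in $n$. The same method shows that extra rounds do little for the ratio.

\begin{result}\label{res:ratio}
Every randomized $r$-round protocol with bandwidth $b$ for minimum dominating set has approximation ratio $\Omega\big(\log n/\log(rb\log n)\big)$.
\end{result}

Both results hold even for estimating the size of the optimum. One protocol matches the two bounds simultaneously.

\begin{result}\label{res:upper}
For $\log^5 n\le b\le n$, there is a randomized protocol with bandwidth $b$ that finds an $O(\log n/\log b)$-approximate dominating set in $O(\log n/\log b)$ rounds.
\end{result}

Hence, for these bandwidths, the round complexity is $\Theta(\log n/\log b)$ for every ratio between a large enough multiple of $\log n/\log b$ and $\mathrm{poly}(b)$. We do not claim tightness for $b<\log^5 n$, or for ratios superpolynomial in $b$. The protocol uses unrestricted local computation, as the model allows.

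\paragraph{Our techniques.}
The new tool is the planting lemma (Lemma~\ref{lem:plant}). Its proof uses two known ingredients. One is an estimate of~\cite{AKZ22}: players who speak little in total can say little about a random one of many independent inputs (Lemma~\ref{lem:hubs}). The other is the conditioning that makes inputs independent in lower bounds for set disjointness~\cite{Raz92,BJKS04}. We track the set of inputs consistent with each player's messages, as Chen and Grossman~\cite{CG19} do for directed graphs, where no input is shared.

The instance for Result~\ref{res:rounds} is a form of pointer chasing~\cite{NW93} in which each pointer is hidden in a set intersection problem, an idea from~\cite{ACK19}. Result~\ref{res:ratio} adapts a set cover instance of~\cite{Ass17} and uses the non-simultaneous simulation of~\cite{AKZ22}. The protocol combines element sampling~\cite{DIMV14,HIMV16} with the doubling rule of online set cover~\cite{AAABN09}.

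\subsection{Further Implications for Related Models}

\paragraph{Logarithmic bandwidth.}
With the usual $b=O(\log n)$, polylogarithmic ratios need $\Omega(\log n/\log\log n)$ rounds and constant ratios need $n^{\Omega(1)}$ rounds. These bounds carry over to broadcast CONGEST, which a blackboard can simulate. Danieli and Waizer~\cite{DW26} recently proved an $\Omega(\log n/\log\log n)$ bound for triangle detection in CONGEST, another problem that resists two-party reductions. Like them, we bound total variation distance by the expected deficit of a likelihood ratio. Their argument is specific to point-to-point communication on tree-like networks.

\paragraph{Distributed sketching.}
For an $O(\log n)$-approximation, the optimal message size of $r$-round sketches is $n^{\Theta(1/r)}$, up to polylogarithmic factors. This holds for arbitrary sketches, linear or not.

\paragraph{Set cover.}
A vertex can play both an element and the set formed by its closed neighborhood. So the lower bounds hold for set cover when all sets and all elements are players, and the protocol works there unchanged. Result~\ref{res:rounds} also holds for the linear programming relaxation, because the proof of Claim~\ref{clm:gap1} bounds fractional solutions as well.

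\section{Preliminaries}

\paragraph{Notation.}
Logarithms are in base $2$, and $n$ is sufficiently large. We write $[t]=\{1,\dots,t\}$ and $(z)_+=\max(z,0)$. For a tuple $x$, the notations $x_{<j}$, $x_{\le j}$ and $x_{-j}$ have their usual meanings. The closed neighborhood of a vertex $v$ is $\Gamma(v)$, and $\opt(G)$ is the minimum size of a dominating set of $G$. We write $\TV$ for total variation distance and $\KL$ for KL-divergence. Appendix~\ref{app} lists the standard inequalities that we use.

\subsection{The Model and the Problem}

Each vertex knows $n$, its own identifier in $[n]$, and the identifiers of its neighbors. A protocol has $r\ge1$ rounds. In each round all vertices simultaneously post $b$ bits, computed from their inputs, the blackboard, and public and private randomness. The final blackboard is the \emph{transcript} $\Pi$, and $\Pi_{\le t}$ denotes its first $t$ rounds. The referee sees $\Pi$ and the public randomness.

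An \emph{$\alpha$-approximation protocol} outputs a dominating set of size at most $\alpha\cdot\opt(G)$ with probability at least $2/3$ on every graph $G$. An \emph{$\alpha$-estimation protocol} outputs a number between $\opt(G)$ and $\alpha\cdot\opt(G)$ with the same probability. Every approximation protocol gives an estimation protocol.

\begin{fact}\label{fact:yao}
Suppose that $\opt\le c$ always holds under one distribution on graphs, and that $\opt>\alpha c$ holds with probability at least $0.99$ under another. If an $\alpha$-estimation protocol exists, then some deterministic protocol with the same $r$ and $b$ has transcripts at total variation distance at least $0.3$ under the two distributions.
\end{fact}
\begin{proof}
The estimate is at most $\alpha c$ with probability at least $2/3$ under the first distribution, and at most $1/3+0.01$ under the second. Fix the randomness so as to preserve the difference.
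\end{proof}

Section~\ref{sec:ratio} also needs the lower bound for unique disjointness.

\begin{fact}[\cite{KS92,Raz92}]\label{fact:disj}
Two players hold sets $P,Q\subseteq[d]$ with $|P\cap Q|\le1$. Every public-coin protocol that decides whether $P\cap Q$ is empty with error at most $1/3$ communicates $\Omega(d)$ bits.
\end{fact}

\section{Technical Overview}

This section is informal, and the proofs do not depend on it.

\subsection{Planted Sets and Shared Inputs}

View a set cover instance as a matrix whose rows are sets and whose columns are elements. Most rows are random, and a few planted rows form a small cover. Each planted row covers all but a $1/k$ fraction of what the earlier planted rows left uncovered, and it looks random until those rows are known. If only the rows could speak, this would be pointer chasing, and each planted row would cost a round.

The columns, however, see the whole matrix. If they could pool their inputs, they would find every planted row at once. A lower bound must therefore use the fact that they are separate players, as in multi-party set disjointness. The usual proofs for disjointness need inputs that are independent after some conditioning. Here a row player sees part of the input of every column player, so its messages tie their inputs together.

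\subsection{Our Approach and New Ideas}

\subsubsection{Idea One: Factoring the Likelihood of a Transcript}

We use many more rows than columns, and we split the columns into $q$ groups. Planting a row $x=(x_1,\dots,x_q)$ changes the law of each block $x_j$ only moderately, although the joint change is huge.

Give every other row a random \emph{home} group, and reveal its entries outside that group. As a function of $x$, the probability of the transcript then has the form
\[
\mathbf 1[x\in A]\cdot f_1(x_1)\cdots f_q(x_q),
\]
where $A$ is the set of inputs consistent with the row's own messages. If every $f_j$ were nearly constant, only the row's own messages would matter. But this can fail.

\begin{example}
Each row announces the parity of its entries, and each group announces the parity of all entries in its columns. After the conditioning, the transcript reveals the parity of every block $x_j$, although the row announced only their sum.
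\end{example}

\subsubsection{Idea Two: Letting the Row Explain the Factors}

We let the row reveal a little more. For each $j$, it draws a fresh completion $y^j$ of the block $x_j$ to a point of $A$. In the example, $y^j$ gives away the parity of $x_j$. We prove that this is the general picture: given $y^j$, the factor $f_j(x_j)$ is nearly determined.

The completions carry little information, and the row draws them without knowing what the planted pattern looks like. What remains is a question about the row alone: do $A$ and the completions expose the planting?

\subsubsection{Idea Three: Making the Errors Add}

We compare the instances with $s-1$ and with $s$ planted rows over the first $s$ rounds. By induction, the place of the $s$-th planting is still unknown when the row chooses its last message. Fixing a few unknown coordinates hardly affects a large set $A$, so the planting stays unexposed.

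The planting lemma is stated entirely under the unplanted distribution, which lets us invoke the induction hypothesis exactly once per level. The errors therefore add up instead of multiplying. As a result, each round enlarges the instance by a factor of only $\mathrm{poly}(\alpha,b,\log n)$.

\section{A Hard Distribution for Few-Round Protocols}\label{sec:dist}

The formal version of Result~\ref{res:rounds} reads as follows.

\begin{theorem}[Result~\ref{res:rounds}, formal]\label{thm:rounds}
There is an absolute constant $c>0$ such that every $r$-round $\alpha$-estimation protocol with bandwidth $b$ satisfies $r\ge c\log n/\log(\alpha b\log n)$.
\end{theorem}

We may round $\alpha$ up to an integer. We may also assume $r\le\log n$, since otherwise there is nothing to prove. Put $w=\alpha b\lceil\log n\rceil$ and
\begin{gather*}
a=20\alpha r^2,\qquad q=a\lceil\log n\rceil,\qquad \varepsilon=\frac1{100r},\qquad h=\frac{rb+1}{\varepsilon},\qquad \kappa=\frac{(q+1)^3h}{\varepsilon^2},\\
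k=a\kappa,\qquad \Lambda=ak,\qquad N=qk^r,\qquad K=(N+r+1)rb,\qquad m=r+qK\Big(\frac{11q\Lambda}{\varepsilon}\Big)^2.
\end{gather*}
Each of $a,q,1/\varepsilon,h,\kappa,k,\Lambda$ is at most $w^{O(1)}$. Hence $N+m+2\le w^{Cr}$ for an absolute constant $C$. To prove the theorem, we assume $w^{Cr}\le n$ and show that no such protocol exists.

Take $q$ copies of the complete $k$-ary tree of depth $r$. Nodes are strings over $[k]$, and we identify $[k]$ with $[\kappa]\times[a]$. A \emph{slot} is a pair $(u,\beta)$, where $u$ is an internal node and $\beta\in[\kappa]$. A \emph{symbol} is an element of $\Sigma=[a]\times[k]$.

The symbol $(p,z)$ in slot $(u,\beta)$ selects the child $u'$ of $u$ with last letter $(\beta,p)$. It \emph{covers} all leaves below $u'$ except those below the $z$-th child of $u'$. If $u'$ is itself a leaf, the symbol covers $u'$ and $z$ is ignored. Let $\Omega$ be the set of all assignments of symbols to the slots of one tree.

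\begin{distribution}[$\cD_s$, for $0\le s\le r$]\label{dist:tree}\leavevmode
\begin{enumerate}
\item Draw rows $X_1,\dots,X_m\in\Omega^q$ and distinct indices $I_1,\dots,I_r\in[m]$ uniformly. For each tree $j$, draw a uniform string $v^j\in[k]^{r+1}$, and write its $t$-th letter as $v^j_t=(\beta^j_t,p^j_t)$. All these choices are independent.
\item For every $t\in[s]$ and $j\in[q]$, overwrite slot $(v^j_{<t},\beta^j_t)$ of $X_{I_t,j}$ with the symbol $(p^j_t,v^j_{t+1})$.
\item The graph has the $N$ leaves, $m$ row vertices, a \emph{starter}, an \emph{apex}, and $n-N-m-2$ padding vertices, all with fixed identifiers. Its edges are as follows.
\begin{itemize}
\item Row $i$ is adjacent to the leaves of tree $j$ covered by some symbol of $X_{i,j}$.
\item The starter is adjacent to the leaves of tree $j$ outside the subtree of $v^j_1$.
\item The apex is adjacent to the rows, the starter and the padding vertices.
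\end{itemize}
\end{enumerate}
\end{distribution}

Write $v_t=(v^1_t,\dots,v^q_t)$. Note that under $\cD_s$, the graph is independent of the letters $v_{s+2},\dots,v_{r+1}$, and it depends on the indices only through $I_{\le s}$.

\begin{claim}\label{clm:gap1}
Under $\cD_r$ we always have $\opt\le r+2$. Under $\cD_{r-1}$ we have $\opt>\alpha(r+2)$ with probability at least $0.99$.
\end{claim}
\begin{proof}
Under $\cD_r$, row $I_t$ covers the leaves below $v^j_{\le t}$ but not below $v^j_{\le t+1}$ when $t<r$, and row $I_r$ covers the leaf $v^j_{\le r}$. These rows, the starter and the apex dominate the graph.

Now consider $\cD_{r-1}$, and condition on $v$ and the indices. Let $e_j$ be the leaf $v^j_{\le r}$ of tree $j$. The starter is not adjacent to it. A symbol can cover $e_j$ only if, for some $t\in[r]$, it lies in slot $(v^j_{<t},\beta^j_t)$ and has first component $p^j_t$. The symbols written in Step 2 do not cover $e_j$, and all other symbols are uniform.

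So each row is adjacent to $e_j$ with probability at most $r/a$, independently over $j$. By a Chernoff bound and a union bound, with probability at least $1-n^{-5}$ no vertex dominates more than $6r\lceil\log n\rceil$ of $e_1,\dots,e_q$. In that case $\opt\ge a/(6r)=10\alpha r/3>\alpha(r+2)$.
\end{proof}

\section{The Lower Bound on Rounds}\label{sec:rounds}

Fix a deterministic $r$-round protocol with bandwidth $b$. For $s\in[r]$, let $\Delta_s$ be the total variation distance between the laws of
\[
(I_{\le s},\ v_{\le s+1},\ \Pi_{\le s})
\]
under $\cD_{s-1}$ and under $\cD_s$. Put $\Delta_0=0$.

\begin{lemma}[One Level]\label{lem:level}
For every $s\in[r]$, we have $\Delta_s\le\Delta_{s-1}+4\varepsilon$.
\end{lemma}

This lemma immediately gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
By Lemma~\ref{lem:level}, the transcripts under $\cD_{r-1}$ and $\cD_r$ are at distance at most $4r\varepsilon=0.04$. This holds for every deterministic protocol. By Claim~\ref{clm:gap1} and Fact~\ref{fact:yao}, there is no $\alpha$-estimation protocol.
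\end{proof}

The rest of this section proves Lemma~\ref{lem:level}. Sections~\ref{sec:plant} and~\ref{sec:restrict} hold for arbitrary values of the parameters.

\subsection{The Planting Lemma}\label{sec:plant}

\paragraph{The game.}
Let $q\ge2$, let $\Omega$ be a finite set, and let $\mu$ be the uniform distribution on $\Omega^q$. There are $m$ \emph{teams} with independent inputs $X_1,\dots,X_m\sim\mu$, and there are $q$ \emph{hubs}. A finite-valued random variable $B$, the \emph{background}, is independent of the inputs.

Team $i$ sees $X_i$. Hub $j$ sees $B$ and the column $(X_{1,j},\dots,X_{m,j})$. They run a deterministic blackboard protocol with messages of fixed lengths, in which the hubs send at most $K$ bits in total. Put
\[
\delta=\sqrt{qK/m}.
\]

Let $\tau$ be a transcript or a prefix of one. We write $A_i(\tau)\subseteq\Omega^q$ for the set of inputs \emph{consistent} with team $i$. These are the inputs on which the team, in each round, answers the earlier rounds of $\tau$ with the message that $\tau$ records for it.

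The background determines functions $\ell_1,\dots,\ell_q:\Omega\to[0,\Lambda]$, each of mean $1$. Put $\ell(x)=\prod_j\ell_j(x_j)$ and $\ell_{-j}(x_{-j})=\prod_{j'\ne j}\ell_{j'}(x_{j'})$. We compare two experiments.
\begin{itemize}
\item In the \emph{null experiment}, $I$ is a uniform index in $[m]$, independent of everything else.
\item The \emph{planted experiment} has density $\ell(X_I)$ with respect to the null experiment. That is, the input of one random team is drawn with density $\ell$.
\end{itemize}

\paragraph{Exposure.}
For a nonempty set $A\subseteq\Omega^q$, let $\nu_A$ be the following law of a pair $(x,y)$. First, $x$ is uniform in $A$. Then, independently for each $j$, the \emph{completion} $y^j$ is uniform in the fiber $\{z\in\Omega^{q-1}:(x_j,z)\in A\}$. Here $z$ fills the coordinates other than $j$. With all expectations under $\nu_A$, define
\[
\psi_j=\E[\ell_{-j}(x_{-j})\mid x_j,y],\qquad
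\xi_y=\big(1-\E[\ell(x)\mid y]\big)_++\sum_{j=1}^q\E\big[\ell_j(x_j)(\psi_j-1)_+\mid y\big].
\]
The \emph{exposure} of $\ell$ by $A$ is $\xi(A,\ell)=\E\,\xi_y$. It depends only on $A$ and $\ell$.

\begin{lemma}[Planting]\label{lem:plant}
The total variation distance between the laws of $(B,I,\Pi)$ in the two experiments is at most
\[
\E\min\{1,\xi(A_I(\Pi),\ell)\}+11q\Lambda\delta,
\]
where the expectation is in the null experiment.
\end{lemma}

We begin with a version of the main estimate of~\cite{AKZ22}, stated for conditional laws. We include a short proof.

\begin{lemma}\label{lem:hubs}
Given a random variable $S$, let $W_1,\dots,W_m$ be independent, each uniform on a finite set. Consider a deterministic protocol in which the messages of team $i$ depend only on $W_i$, $S$ and the blackboard. All other messages may depend on everything, and they have at most $K$ bits in total. Let $A_i$ be the set of values of $W_i$ consistent with team $i$ in $\Pi$. Then
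\[
\sum_{i=1}^m\E\,\KL\big(\law(W_i\mid S,\Pi)\,\|\,\Unif(A_i)\big)\le K.
\]
\end{lemma}
\begin{proof}
Fix $S$, let $\rho$ be the law of $W$, and put $A(\tau)=\prod_iA_i(\tau)$. Given $\Pi=\tau$, the tuple $W$ is uniform on a subset of $A(\tau)$. Its divergence from $\Unif(A(\tau))$ is therefore $\log(\rho(A(\tau))/\Pr[\Pi=\tau])$. By Fact~\ref{fact:shearer}, this bounds the sum of the $m$ marginal divergences. By Jensen's inequality, its expectation is at most $\log\sum_\tau\rho(A(\tau))$.

Once the $K$ other bits are fixed, $W$ determines the teams' messages round by round. So the sets $A(\tau)$ for transcripts that share those bits are disjoint. Hence $\sum_\tau\rho(A(\tau))\le2^K$.
\end{proof}

Take $S=B$ and $W_i=X_i$, and apply Pinsker's inequality. In the null experiment we get, for every $t$,
\begin{equation}\label{eq:uniform}
\E\,\TV\big(\law(X_I\mid B,I,\Pi_{\le t}),\ \Unif(A_I(\Pi_{\le t}))\big)\le\delta.
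\end{equation}

We now turn to Lemma~\ref{lem:plant}. Write $x=X_I$, $A=A_I(\Pi)$ and $\nu=\nu_A$. In both experiments we add the following auxiliary variables.
\begin{itemize}
\item Every team $i$ gets an independent uniform \emph{home} $J_i\in[q]$.
\item The completions $y$ are drawn from $x$ and $A$ as in the definition of $\nu_A$.
\item $Z$ consists of $B$, $I$, $\Pi$, and the pairs $(J_i,X_{i,-J_i})$ for all $i\ne I$.
\item $Z_j$ consists of $B$, $I$, $\Pi$, and the following for each $i\ne I$: the home $J_i$, together with $X_{i,-j}$ if $J_i=j$ and $X_{i,j}$ otherwise.
\end{itemize}
Note that $Z$ determines every $Z_j$, and that $Z_j$ determines $A$. From here on, laws and expectations refer to the null experiment unless stated otherwise.

\begin{claim}\label{clm:factor}
There are functions $f_j:\Omega\to[0,1]$, with $f_j$ determined by $Z_j$, such that:
\begin{enumerate}
\item[(a)] given $Z$, the law of $x$ is proportional to $\mathbf 1[x\in A]\prod_jf_j(x_j)$;
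\item[(b)] given $Z_j$ and $x_{-j}$, the law of $x_j$ is proportional to $\mathbf 1[x\in A]f_j(x_j)$.
\end{enumerate}
\end{claim}
\begin{proof}
The transcript equals $\tau$ exactly when every team and every hub is consistent with $\tau$. Consider hub $j$ and the teams $i\ne I$ with home $j$. Everything they see is given by $Z_j$, by $x_j$, and by the entries $X_{i,j}$ of these teams. Let $f_j(x_j)$ be the probability, over uniform values of those entries, that they are all consistent with $\Pi$.

Fix $x$ and the part of $Z$ other than $\Pi$. The $q$ consistency events depend on disjoint sets of hidden entries, so they are independent. Team $I$ is consistent exactly when $x\in A$. Bayes' rule gives (a).

For (b), fix the part of $Z_j$ other than $\Pi$. The other hubs, and the teams $i\ne I$ with other homes, see neither $x_j$ nor the hidden entries of the teams with home $j$. Their consistency thus contributes a factor that depends only on $x_{-j}$.
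\end{proof}

\begin{claim}\label{clm:fibers}
For every $j$,
\begin{align}
\E\,\TV\big(\law(x_j\mid Z_j,x_{-j}),\ \nu(x_j\mid x_{-j})\big)&\le\delta,\label{eq:f1}\\
\E\,\TV\big(\law(x_{-j}\mid Z_j,x_j),\ \nu(x_{-j}\mid x_j)\big)&\le\delta.\label{eq:f2}
\end{align}
\end{claim}
\begin{proof}
Let $S$ consist of $B$, all homes, $X_{i,-j}$ for every team with home $j$, and $X_{i,j}$ for every other team. Let $W_i$ be the rest of $X_i$. By Lemma~\ref{lem:hubs}, the expected divergence for the random team $I$ is at most $K/m$.

The home $J_I$ is independent of $(Z_j,x)$, and each of the events $J_I=j$ and $J_I\ne j$ has probability at least $1/q$. On the first event, conditioning on $(S,I,\Pi)$ amounts to conditioning on $(Z_j,x_{-j})$. Moreover, $W_I=x_j$, and the uniform law on its consistent values is $\nu(x_j\mid x_{-j})$. On the second event the roles of $x_j$ and $x_{-j}$ are exchanged. So both expected divergences are at most $qK/m=\delta^2$, and Pinsker's inequality finishes the proof.
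\end{proof}

We normalize $f_j$ on the fiber selected by $y^j$. Define functions on $\Omega$ by
\[
g_j=\frac{f_j}{\E_\nu[f_j(x_j)\mid x_{-j}=y^j]},\qquad \eta_j=\min\{1,|g_j-1|\}.
\]
Both are determined by $(Z_j,y^j)$. The denominator is almost surely positive, since $(x_j,y^j)\in A$ and $f_j(x_j)>0$. Let $x'$ be a fresh sample from $\nu(x\mid y)$. The next claim says that $g_j$ is close to $1$ both at the true input and at this sample.

\begin{claim}\label{clm:flat}
For every $j$, we have $\E\,\eta_j(x_j)\le5\delta$ and $\E\,\eta_j(x'_j)\le5\delta$.
\end{claim}
\begin{proof}
We change the law of $(Z_j,x,y)$ in three steps. Each step costs at most $\delta$ in total variation distance.
\begin{enumerate}
\item Redraw $x_{-j}$ from $\nu(x_{-j}\mid x_j)$ before drawing $y$. This is allowed by~\eqref{eq:f2}. We can now draw $(Z_j,x_j,y^j)$ first, and then draw the rest of $(x,y)$ from $\nu$ conditioned on $(x_j,y^j)$.
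\item Replace the law of $(Z_j,x_j,y^j)$ by the null law of $(Z_j,x_j,x_{-j})$, again by~\eqref{eq:f2}.
\item Redraw $x_j$ from $\nu(x_j\mid x_{-j}=y^j)$, by~\eqref{eq:f1}.
\end{enumerate}
Under $\nu$, the pairs $(x_j,y^j)$ and $(x_j,x_{-j})$ have the same law. So the resulting law $\mathcal P$ can be described as follows. The pair $(Z_j,y^j)$ has the null law of $(Z_j,x_{-j})$, and the rest of $(x,y)$ is drawn from $\nu$ conditioned on $y^j$.

By Claim~\ref{clm:factor}(b), $g_j$ is the density of the first law in~\eqref{eq:f1} with respect to the second, at $x_{-j}=y^j$. Hence $\E_{\mathcal P}\,\eta_j(x_j)\le2\delta$. Under $\mathcal P$, the law of $x$ given $(Z_j,y)$ is $\nu(x\mid y)$, so also $\E_{\mathcal P}\,\eta_j(x'_j)\le2\delta$. Since $0\le\eta_j\le1$, returning to the null law adds at most $3\delta$ to each expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
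Write $\E'$ for expectation conditioned on $(Z,y)$, and put $g(x)=\prod_jg_j(x_j)$. By Claim~\ref{clm:factor}(a), the law of $x$ given $(Z,y)$ has density $g/\E'g(x')$ with respect to $\nu(x\mid y)$. So the planted law of $(Z,y)$ has density
\[
R=\E'\ell(x)=\frac{\E'[\ell(x')g(x')]}{\E'g(x')}
\]
with respect to its null law. The distance we want is at most $\E(1-R)_+$.

For the numerator, $g_j\ge1-\eta_j$ implies $g(x')\ge1-\sum_j\eta_j(x'_j)$. Conditioning on $x'_j$ gives
\[
\E'[\ell(x')\eta_j(x'_j)]=\E'[\ell_j\,\psi_j\,\eta_j]\le\Lambda\,\E'\eta_j(x'_j)+\E'[\ell_j\,(\psi_j-1)_+],
\]
where all functions are evaluated at $x'_j$. Therefore
\[
\E'[\ell(x')g(x')]\ge1-\xi_y-\Lambda\sum_j\E'\eta_j(x'_j).
\]
For the denominator, $1/g_j\ge1-\eta_j$ wherever $g_j>0$. Therefore
\[
\frac1{\E'g(x')}\ge\E'\frac1{g(x)}\ge1-\sum_j\E'\eta_j(x_j).
\]
Multiplying the two bounds, and using $R\ge0$, we obtain
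\[
(1-R)_+\le\min\{1,\xi_y\}+\sum_j\big(\Lambda\,\E'\eta_j(x'_j)+\E'\eta_j(x_j)\big).
\]
By Claim~\ref{clm:flat}, the sum has expectation at most $5q(\Lambda+1)\delta$.

By~\eqref{eq:uniform}, given $(B,I,\Pi)$ we may draw $(x,y)$ from $\nu$ at a cost of $\delta$. Concavity then gives $\E\min\{1,\xi_y\}\le\delta+\E\min\{1,\xi(A,\ell)\}$. Finally, $5q(\Lambda+1)+1\le11q\Lambda$ because $\Lambda\ge1$.
\end{proof}

\subsection{The Exposure of a Random Restriction}\label{sec:restrict}

\begin{lemma}\label{lem:restrict}
Let $\Omega$ be the set of assignments of symbols from $\Sigma$ to a finite set of slots, and let $A\subseteq\Omega^q$ satisfy $\mu(A)\ge2^{-h}$. For each $j$, independently pick a uniform slot $\beta_j$ from a fixed set of $\kappa$ slots and a uniform symbol $\sigma_j\in\Sigma$. Put $\ell_j(x_j)=|\Sigma|\cdot\mathbf 1[x_j(\beta_j)=\sigma_j]$. Then
\[
\E_{\beta,\sigma}\,\xi(A,\ell)\le\sqrt{(q+1)^3h/\kappa}.
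\]
\end{lemma}
\begin{proof}
Let $(x,y)\sim\nu_A$. The completions are independent given $x$, and $y^j$ depends on $x$ only through $x_j$. So the mutual information satisfies
\[
\mathbb I(x;y)\le\sum_j\mathbb I(x_j;y^j)=\sum_j\mathbb I(x_j;x_{-j})\le q\,\KL(\Unif(A)\,\|\,\mu)\le qh.
\]
It follows that
\begin{equation}\label{eq:deficit}
\E_y\,\KL\big(\nu_A(x\mid y)\,\|\,\mu\big)=\KL(\Unif(A)\,\|\,\mu)+\mathbb I(x;y)\le(q+1)h.
\end{equation}

Let $x(\beta)$ be the tuple of symbols of $x$ in the chosen slots. The law of $(y,\beta,x(\beta))$ has density $\E[\ell(x)\mid y]$ with respect to the law of $(y,\beta,\sigma)$. So the average of the first term of $\xi$ equals the distance between these two laws. Each slot is chosen with probability at most $1/\kappa$. By Fact~\ref{fact:shearer} and~\eqref{eq:deficit}, their divergence is at most $(q+1)h/\kappa$, and so their distance is at most $\sqrt{(q+1)h/\kappa}$.

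In the $j$-th term of the sum, $\psi_j$ does not depend on $(\beta_j,\sigma_j)$. Averaging over this pair replaces $\ell_j(x_j)$ by $1$. What remains is the distance between the laws of $(x_j,y,\beta_{-j},x_{-j}(\beta_{-j}))$ and $(x_j,y,\beta_{-j},\sigma_{-j})$. By the chain rule, \eqref{eq:deficit} also bounds the expected divergence of $\nu_A(x_{-j}\mid x_j,y)$ from uniform. So this distance obeys the same bound. Summing the $q+1$ terms proves the lemma.
\end{proof}

\subsection{Proof of the One-Level Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Condition on $I_{<s}$, and view the first $s$ rounds as a game from Section~\ref{sec:plant}.
\begin{itemize}
\item The teams are the $m'=m-s+1$ rows outside $I_{<s}$, and $I=I_s$.
\item The background consists of $v_{\le s+1}$ and the contents of the rows $I_{<s}$.
\item Hub $j$ speaks for the leaves of tree $j$. Hub $1$ also speaks for the starter and the rows $I_{<s}$. The apex and the padding vertices have fixed neighborhoods, so their messages are determined by the blackboard and can be omitted.
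\item The function $\ell_j$ is $|\Sigma|=\Lambda$ times the indicator that slot $(v^j_{<s},\beta^j_s)$ holds $(p^j_s,v^j_{s+1})$.
\end{itemize}
The null experiment is $\cD_{s-1}$ and the planted one is $\cD_s$. The hubs send at most $K$ bits, and our choice of $m$ gives $11q\Lambda\delta\le\varepsilon$.

Put $A=A_{I_s}(\Pi_{\le s})$ and $\varphi=\min\{1,\xi(A,\ell)\}\cdot\mathbf 1[\mu(A)\ge2^{-h}]$. Lemma~\ref{lem:plant}, averaged over $I_{<s}$, gives
\begin{equation}\label{eq:level}
\Delta_s\le\varepsilon+\Pr[\mu(A)<2^{-h}]+\E\,\varphi,
\end{equation}
where the right side is evaluated under $\cD_{s-1}$.

Given the background, a transcript $\tau$ has probability at most $\prod_i\mu(A_i(\tau))$. The transcript has entropy at most $m'rb+K$, and $K\le m'$. Hence $\E\log(1/\mu(A))\le rb+1$. By Markov's inequality, the probability in~\eqref{eq:level} is at most $(rb+1)/h=\varepsilon$.

It remains to bound $\E\,\varphi$. The message of row $I_s$ in round $s$ depends only on its input and on $\Pi_{<s}$. So $A$ is a function of $(I_s,\Pi_{<s},X_{I_s})$, and $\varphi$ is a $[0,1]$-valued function of
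\[
(I_{\le s},\ v_{\le s+1},\ \Pi_{<s},\ X_{I_s}).
\]
We change the law of this tuple twice.

First, redraw $X_{I_s}$ uniformly from $A_{I_s}(\Pi_{<s})$. By~\eqref{eq:uniform}, this costs at most $\delta\le\varepsilon$. Under $\cD_{s-1}$, neither $I_s$ nor $v_{s+1}$ affects the graph. So the tuple is now generated from $(I_{<s},v_{\le s},\Pi_{<s})$ by drawing $I_s$, $v_{s+1}$ and $X_{I_s}$ afresh.

Second, if $s\ge2$, draw $(I_{<s},v_{\le s},\Pi_{<s})$ from $\cD_{s-2}$ instead. By definition, this costs $\Delta_{s-1}$. For $s=1$ no change is needed, because $\Pi_{<1}$ is empty.

After these changes, $(v_s,v_{s+1})$ is uniform and independent of $(A,v_{<s})$. Thus, in each tree $j$, the function $\ell_j$ fixes a uniform one of the $\kappa$ slots of the node $v^j_{<s}$ to a uniform symbol. By Lemma~\ref{lem:restrict}, the expectation of $\varphi$ is now at most $\sqrt{(q+1)^3h/\kappa}=\varepsilon$. Under $\cD_{s-1}$ we therefore have $\E\,\varphi\le\Delta_{s-1}+2\varepsilon$, and~\eqref{eq:level} completes the proof.
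\end{proof}

\section{The Lower Bound on the Approximation Ratio}\label{sec:ratio}

We now apply the planting lemma to teams of two vertices.

\begin{theorem}[Result~\ref{res:ratio}, formal]\label{thm:ratio}
There is an absolute constant $c>0$ such that every $r$-round $\alpha$-estimation protocol with bandwidth $b$ satisfies $rb\log n\ge n^{c/\alpha}$.
\end{theorem}

\subsection{A Hard Distribution for Small Ratios}

The theorem is trivial for $\alpha>\log n$, so we may assume that $\alpha\le\lceil\log n\rceil$ is an integer. In this section, put
\begin{gather*}
w=rb\lceil\log n\rceil,\qquad \lambda=\lceil\ln(6\alpha)\rceil,\qquad k=w^{20},\qquad d=\lambda k,\qquad q=100\alpha\lceil\log n\rceil,\\
\Lambda=4^\lambda,\qquad N=q(dk)^{3\alpha},\qquad K=Nrb,\qquad m=qK(1100\,q\Lambda r)^2.
\end{gather*}
Then $N+2m+1\le w^{C\alpha}$ for an absolute constant $C$. We assume $w^{C\alpha}\le n$ and show that no protocol exists.

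Two strings in $[k]^d$ have an \emph{agreement} at each coordinate where they are equal. Two uniform strings have no agreement with probability $(1-1/k)^d$, which lies between $1/\Lambda$ and $1/(6\alpha)$. The following instance adapts the one in~\cite{Ass17}.

\begin{distribution}\label{dist:pairs}\leavevmode
\begin{enumerate}
\item There are $q$ groups of $(dk)^{3\alpha}$ \emph{element} vertices and $m$ teams $\{u_i,u'_i\}$. An apex is adjacent to all team vertices and to $n-N-2m-1$ padding vertices.
\item For each team $i$ and element $e$, draw an independent uniform \emph{label} in $[d]\times[k]$.
\item For each team $i$ and group $j$, draw an independent uniform pair $X_{i,j}=(S_{i,j},S'_{i,j})$ from $\Omega=[k]^d\times[k]^d$. This is the \emph{null} case. In the \emph{planted} case, one uniform team is conditioned to have no agreement in any group.
\item Let $e$ be an element of group $j$ whose label for team $i$ is $(t,z)$. Then $e$ is adjacent to $u_i$ unless $S_{i,j}(t)=z$, and it is adjacent to $u'_i$ unless $S'_{i,j}(t)=z$.
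\end{enumerate}
\end{distribution}

\begin{claim}\label{clm:gap2}
In the planted case $\opt\le3$. In the null case $\opt>3\alpha$ with probability at least $0.99$.
\end{claim}
\begin{proof}
The planted team and the apex dominate the graph.

In the null case, fix a set $\mathcal J$ of $3\alpha$ teams and a group $j$. With probability at least $1/2$, every team in $\mathcal J$ has an agreement in this group. If so, each element of the group avoids all vertices of these teams with probability at least $(dk)^{-3\alpha}$, independently over the elements. So the group contains such an element with probability at least $(1-1/e)/2>0.3$.

The groups are independent. By a Chernoff bound, more than $3\alpha$ elements avoid $\mathcal J$, except with probability $n^{-12\alpha}$. Take a union bound over the at most $n^{3\alpha}$ choices of $\mathcal J$. A set of at most $3\alpha$ vertices meets at most $3\alpha$ teams and contains at most $3\alpha$ elements. It therefore leaves some element undominated.
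\end{proof}

\subsection{Proof of the Lower Bound on the Ratio}

We first show that a single team cannot tell whether its strings agree.

\begin{lemma}\label{lem:agree}
Alice and Bob each hold a string in $[k]^d$ and run a public-coin protocol with at most $T\ge1$ bits. Consider the joint law of the coins and the transcript on a uniform pair, and on a uniform pair with no agreement. These two laws are at distance $O(\lambda\sqrt{T/d})$.
\end{lemma}
\begin{proof}
Fix a test on the coins and the transcript. Let $p_z$ be its acceptance probability on a uniform pair with exactly $z$ agreements.

Let $z\le d/2$, and suppose the players hold sets $P,Q\subseteq[d-z]$ with $|P\cap Q|\le1$. They add the remaining $z$ coordinates to both sets. For each coordinate they publicly draw three distinct random symbols. Alice uses the first symbol if the coordinate is in her set, and the second otherwise. Bob uses the first if it is in his set, and the third otherwise. After a public random permutation of the coordinates, they hold a uniform pair with $z+|P\cap Q|$ agreements.

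Thus $O(|p_z-p_{z+1}|^{-2})$ independent repetitions decide disjointness, and Fact~\ref{fact:disj} gives $|p_z-p_{z+1}|=O(\sqrt{T/d})$. The number of agreements of a uniform pair has mean $\lambda$, and it exceeds $d/2$ with probability at most $2\lambda/d$. Summing the differences proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Fix the labels and a deterministic protocol. We obtain a game from Section~\ref{sec:plant} with a trivial background, in which hub $j$ speaks for the elements of group $j$. The function $\ell_j\le\Lambda$ is the normalized indicator of having no agreement. Each team sends $H=2rb$ bits. By our choice of $m$, both $11q\Lambda\delta$ and $r\delta$ are at most $0.01$. It remains to bound the exposure.

\paragraph{Simulating the other players.}
We use the non-simultaneous simulation of~\cite{AKZ22}. Alice and Bob play $u_i$ and $u'_i$ on an input $x\in\Omega^q$. In each round they first exchange their own two messages. They then use public coins to draw all other messages of the round from their null law, conditioned on the earlier rounds and on these two messages. If that condition has probability zero, they use fixed messages.

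Suppose $x$ is uniform. Given any prefix $\tau$ of the simulated transcript, $x$ is uniform on $A_i(\tau)$. By~\eqref{eq:uniform}, the conditional laws of team $I$'s next messages in the simulation and in the null experiment are at expected distance at most $\delta$. The conditional laws of the other messages coincide. Hence the simulated pair $(I,\Pi)$ is within $r\delta$ of the null pair. So it suffices to bound $\E\,\xi(A_i(\Pi),\ell)$ in the simulation, for each fixed $i$.

\paragraph{Exposure as a distance.}
Let the players also draw the completions $y$. On a uniform input, the law of $(x,y)$ given $\Pi$ is exactly $\nu_{A_i(\Pi)}$. So the $q+1$ terms of the expected exposure are the following distances:
\begin{itemize}
\item between the laws of $(\Pi,y)$ on inputs with densities $1$ and $\ell$;
\item for each $j$, between the laws of $(\Pi,y,x_j)$ on inputs with densities $\ell_j$ and $\ell$.
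\end{itemize}

\paragraph{Sending the completions cheaply.}
The set $A_i(\Pi)$ is the product of a set for Alice and a set for Bob. Hence $y^j$ consists of two independent uniform points, one in a fiber known to Alice and one in a fiber known to Bob. For each of these $2q$ fibers, the players publicly list $2^Hd^2$ independent uniform candidates. The owner announces the index of the first candidate in the fiber, or a failure. Given success, that candidate is uniform in the fiber.

Under each input law above, Alice's strings on their own are uniform and independent. Fix the simulation coins and her $j$-th string. There are then at most $2^H$ possible transcripts, and so at most $2^H$ possible fibers. Her other strings lie in the actual fiber. Hence this fiber has density below $2^{-H}/d$ with probability at most $1/d$. Otherwise all candidates miss it with probability at most $e^{-d}\le1/d$. The same holds for Bob, so the total failure probability is at most $4q/d$.

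The resulting two-party protocol uses $T=O(q(H+\log d))=O(w^3)$ bits.

\paragraph{Conclusion.}
In each of the $q+1$ comparisons, pass from one input law to the other by planting one group at a time. In each step, the strings of all other groups can be drawn with public coins. This includes $x_j$ when it is observed. By Lemma~\ref{lem:agree}, each distance is $O(q\lambda\sqrt{T/d}+q/d)$.

Since $q=O(w^2)$, $\lambda\le w$ and $d\ge w^{20}$, the expected exposure is $O(w^{-3})$, which is below $0.01$. By Lemma~\ref{lem:plant}, the null and planted transcripts are at distance at most $0.03$. This holds for every choice of labels, and hence also for random labels. Claim~\ref{clm:gap2} and Fact~\ref{fact:yao} finish the proof.
\end{proof}

\section{A Matching Protocol}

\begin{theorem}[Result~\ref{res:upper}, formal]\label{thm:upper}
Let $\log^5n\le b\le n$ and $L=\log n/\log b$. There is an $O(L)$-approximation protocol with bandwidth $b$ and $O(L)$ rounds.
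\end{theorem}

Put $\gamma=b^{1/6}$. The protocol maintains a public set $D$, initially empty. It also maintains the set $U$ of vertices not dominated by $D$. After each change of $D$, one round of one-bit messages makes $U$ public. To \emph{reveal a $p$-sample}, the players use public coins to put each vertex of $U$ in a set $R$ independently with probability $\min\{1,p\}$. Every vertex $v$ then posts $\Gamma(v)\cap R$. This reveals $\Gamma(e)$ for every $e\in R$.

\begin{algorithm}\label{alg}
Start with $\theta=n$ and repeat the following phase, with $p_2=100\gamma\log n/\theta$ and $p_1=p_2\log^2n$.
\begin{enumerate}
\item Reveal a $p_1$-sample $R$. Add to $D$ a smallest set that dominates $R$, and update $U$. If $p_1\ge1$, output $D$ and stop.
\item Reveal a $p_2$-sample $R$, and give every vertex weight $\omega_v=n^{-3}$. Scan $U$ in order of identifiers. Call $e$ \emph{open} if $\sum_{v\in\Gamma(e)}\omega_v<1$ at its turn. If $e$ is open and lies in $R$, double $\omega_v$ for all $v\in\Gamma(e)$.
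\item Using public coins, add each vertex $v$ to $D$ independently with probability $\min\{1,3\omega_v\ln n\}$. Update $U$ and replace $\theta$ by $\theta/\gamma$.
\end{enumerate}
If some message would exceed $b$ bits, the protocol fails.
\end{algorithm}

Only sampled vertices change the weights, so everyone can carry out Step 2.

\begin{lemma}\label{lem:phase}
Suppose a phase starts with $|\Gamma(v)\cap U|\le\theta$ for all $v$. Outside an event of probability $O(n^{-2})$, all messages fit in $b$ bits, and the phase either outputs a dominating set or ends with $|\Gamma(v)\cap U|\le\theta/\gamma$ for all $v$. The expected number of vertices added outside that event is $O(\opt)$.
\end{lemma}
\begin{proof}
Each list has expected size at most $p_1\theta=100\gamma\log^3n$. By a Chernoff bound, all messages have $O(\gamma\log^4n)=O(b^{29/30})$ bits, except with probability $O(n^{-2})$.

Step 1 adds at most $\opt$ vertices. If $p_1\ge1$, it dominates all of $U$. Otherwise, consider a fixed set that leaves at least $4\,\opt\ln n/p_1$ vertices of $U$ undominated. It dominates $R$ with probability at most $n^{-4\opt}$. There are at most $(n+1)^{\opt}$ sets of size at most $\opt$. So after Step 1 we have $|U|\le4\,\opt\ln n/p_1$, except with probability $n^{-2}$.

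Each doubling in Step 2 raises the total weight by less than $1$. The expected final weight is thus at most $n^{-2}+p_2|U|$. Given the bound on $|U|$, Step 3 adds at most $3\ln n\,(n^{-2}+4\,\opt\ln n/\log^2n)=O(\opt)$ vertices in expectation.

Now fix a vertex $v$. Each open vertex of $\Gamma(v)$ lies in $R$ with probability $p_2$, independently of the scan so far. After $\lceil3\log n\rceil$ such hits we have $\omega_v\ge1$, and no later vertex of $\Gamma(v)$ is open. So if $\Gamma(v)$ contains more than $\theta/\gamma$ open vertices, then the first $\lfloor\theta/\gamma\rfloor$ of them give fewer than $\lceil3\log n\rceil$ hits. That many independent trials give at least $100\log n-1$ hits in expectation, so this has probability at most $n^{-3}$.

Finally, a vertex of $U$ that was not open has weight at least $1$ in its closed neighborhood. It survives Step 3 with probability at most $n^{-3}$. A union bound completes the proof.
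\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each phase takes at most four rounds, and $p_1\ge1$ after $O(\log n/\log\gamma)=O(L)$ phases. By Lemma~\ref{lem:phase}, the protocol outputs a dominating set with probability $1-o(1)$. The expected size of the output, counting only executions with no exceptional event, is $O(L)\cdot\opt$. Markov's inequality gives the theorem.
\end{proof}

\appendix
\section{Standard Inequalities}\label{app}

See~\cite{CT06} for background on information theory.

\begin{fact}[Total variation distance]
Let $P$ and $Q$ be distributions.
\begin{enumerate}
\item If $P$ has density $R$ with respect to $Q$, then $\TV(P,Q)=\E_Q(1-R)_+=\E_Q(R-1)_+$.
\item Applying the same randomized map to $P$ and $Q$ does not increase their distance. The expectations of a $[0,1]$-valued function differ by at most $\TV(P,Q)$.
\item For laws of tuples, $\TV(P,Q)\le\sum_t\E_P\,\TV\big(P(x_t\mid x_{<t}),\,Q(x_t\mid x_{<t})\big)$.
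\item Pinsker's inequality gives $\TV(P,Q)\le\sqrt{\KL(P\,\|\,Q)}$. By concavity, the same holds with expectations of $\TV$ and $\KL$.
\end{enumerate}
\end{fact}

\begin{fact}[Superadditivity and Shearer's inequality]\label{fact:shearer}
Let $Q=\prod_iQ_i$ be a product distribution, and let $P$ be any distribution on the same space. Then $\sum_i\KL(P_i\,\|\,Q_i)\le\KL(P\,\|\,Q)$. Moreover, if a random set $F$ contains each coordinate with probability at most $p$, then the marginals on $F$ satisfy
\[
\E_F\,\KL(P_F\,\|\,Q_F)\le p\cdot\KL(P\,\|\,Q).
\]
\end{fact}
\begin{proof}
Put $c_i=\E\,\KL(P(x_i\mid x_{<i})\,\|\,Q_i)$, so that $\sum_ic_i=\KL(P\,\|\,Q)$ by the chain rule. By convexity, conditioning on fewer coordinates can only decrease such a term. Hence $\KL(P_F\,\|\,Q_F)\le\sum_{i\in F}c_i$ for every set $F$. Both statements follow.
\end{proof}

\begin{fact}[Chernoff bounds]
Let $Y$ be a sum of independent indicator variables. If $t\ge6\,\E Y$, then $\Pr[Y\ge t]\le2^{-t}$. If $\E Y\ge M$ and $0<\eta<1$, then $\Pr[Y\le(1-\eta)M]\le e^{-\eta^2M/2}$.
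\end{fact}

\end{document}
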